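\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\ee{{\mathbb E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Few elements of prime order]{Alternating groups are generated invariably by few elements of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $O((\log n/\log\log n)^{2/3})$ elements of prime order generate $A_n$ invariably for every large $n$, that $O_\eps(\log\log X)$ of them do so for all but $X^{1/2+\eps}$ degrees $n \leq X$, and that $d$ of them do so for all but $O(X\exp(-c(\log X)^{1-1/d}))$ such degrees.
\end{abstract}

\maketitle

\section{Introduction}

A list of elements of a group $G$ is said to {\it generate $G$ invariably} if it generates $G$ no matter how its members are replaced by conjugates. Every finite simple group has such a list of length two, by work of Guralnick and Malle \cite{GM} and of Kantor, Lubotzky, and Shalev \cite{KLS}. Dolfi, Guralnick, Herzog, and Praeger asked in \cite{DGHP} when both members of the list can be given prime order.

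Two infinite sources of exceptions are known. Shareshian and Woodroofe showed in \cite{SW} that $A_n$ is an exception when $n \geq 8$ is a power of $2$. Recently Guralnick, Shareshian, and Woodroofe showed in \cite{GSW2} that $Sp_{2k}(2)$ is an exception for infinitely many $k$, which refutes a conjecture from \cite{DGHP}. Since two elements of prime order are not always enough, one wants to know how many are. We take up this question for the alternating groups. Write $\delta(n)$ for the least number of elements of prime order that generate $A_n$ invariably, and set
$$
E_d(X):=|\{n : 5 \leq n \leq X,\ \delta(n)>d\}|.
$$

Earlier work concerns the case $d=2$. Following partial results in \cite{SW}, Ter\"av\"ainen proved in \cite{Te} that
$$
E_2(X) \ll X\exp\left(-c(\log X)^{1/2}(\log\log X)^{1/2}\right).
$$
He remarks that a new idea seems necessary to improve this, even under the Riemann Hypothesis, and that Cram\'er's conjecture on prime gaps would give $X^{1/2+o(1)}$. We know of no earlier bound on $\delta(n)$, valid for all large $n$, that is better than the bound $O(\log n/\log\log n)$ which one can extract from Erd\H{o}s's proof \cite{Er} of Sylvester's theorem. Our main result is as follows.

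\begin{thm} \label{thm.main}
There are absolute constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item For every large $n$,
$$
\delta(n) \leq C\left(\frac{\log n}{\log\log n}\right)^{2/3}.
$$
\item For every large $X$ and every $d \geq 2$,
$$
E_d(X) \leq CX\exp\left(-c(\log X)^{1-1/d}(\log\log X)^{1/d}\right).
$$
\item For each $\eps>0$ there is some $C_\eps$ such that $E_d(X) \leq X^{1/2+\eps}$ whenever $X$ is large in terms of $\eps$ and $d \geq C_\eps\log\log X$.
\end{enumerate}
\end{thm}

The case $d=2$ of (2) is Ter\"av\"ainen's theorem. A third element already raises the exponent of $\log X$ from $1/2$ to $2/3$. Part (3) reaches unconditionally, at the cost of $O(\log\log X)$ elements, the size of exceptional set that Cram\'er's conjecture gives for two.

Shareshian and Woodroofe also asked in \cite{SW} whether there are always two primes such that each ${n \choose k}$ with $0<k<n$ is divisible by one of them. This has been checked for $n \leq 10^{15}$ in \cite{GSW1}, and the variant with more than two primes was studied by Casacuberta in \cite{Ca}. The stabilizer of a $k$-set has index ${n \choose k}$ in $A_n$, and it cannot contain a Sylow subgroup for each of the primes occurring in an invariable generating list. So we obtain the following consequence.

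\begin{cor} \label{cor.binom}
Theorem \ref{thm.main} remains true when $\delta(n)$ is replaced by the least size of a set of primes containing a divisor of each ${n \choose k}$ with $0<k<n$.
\end{cor}

We do not settle the two-prime question, and we do not prove that $\delta(n)$ is bounded. Our second theorem shows that boundedness follows from standard conjectures, and explains why it is likely to be hard to prove.

\begin{thm} \label{thm.bounded}
\begin{enumerate}
\item If the $abc$ conjecture and Cram\'er's conjecture hold, then $\delta(n) \leq 5$ for all large $n$.
\item If $n \geq 5$ and $\delta(n) \leq d$, then for some $k$ with $2 \leq k \leq n$, the product $n(n-1)\cdots(n-k+1)$ has a prime factor of size at least $k^{u}$, where $u=(\log n)^{1/(d+1)}/d$.
\end{enumerate}
\end{thm}

We know of no proof that a $k$ as in (2) exists for all large $n$, even with $u=\log\log n$.

The method of \cite{SW,GSW1,Te} pairs a prime divisor of $n$ with a very large prime divisor of a slightly smaller integer. We join these two primes by a chain of others, each of which rules out invariant sets in a range of sizes. The chain stalls only at a long run of consecutive integers without large prime factors. The main step in (2) and (3) is Lemma \ref{lem.runs}, which shows that such runs are very rare. For (1) we use an exponential sum estimate of Jutila \cite{Ju}, and the last prime in (2) comes from a theorem in \cite{Te}.

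\section{Proof of Theorem \ref{thm.main}}

Throughout, $n$ and $X$ are large, $\ell=\log n$, and $L=\log X$. The letter $p$ denotes a prime, $e(x)=e^{2\pi ix}$, and $\rad(m)$ is the product of the primes dividing $m$. Implied constants are absolute unless a subscript says otherwise.

For a prime $r \leq n$, let $g_r \in S_n$ be a product of $\lfloor n/r \rfloor$ disjoint $r$-cycles. It has $n \bmod r$ fixed points. We say that $r$ {\it excludes} the integer $k$ if $(n \bmod r)<k<r$. In this case no conjugate of $g_r$ stabilizes a $k$-set, as such a set would have to consist of fixed points.

For real $y$ with $1 \leq y \leq n$, let $f(n,y)$ be the greatest prime dividing one of the integers $n-s$ with $0 \leq s<y$. Directly from the definitions,
\begin{equation} \label{eq.exclude}
f(n,y) \text{ excludes every integer $k$ with } y \leq k<f(n,y).
\end{equation}
If $f(n,y)=2$ then $y=1$ and $n$ is a power of $2$. Hence $g_r \in A_n$ whenever $r=f(n,y)$. Our first lemma extends the Sieve Lemma of \cite{SW} to more than two primes.

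\begin{lemma} \label{lem.cover}
Let $r$ be a prime with $n/2<r \leq n-3$. If every $k$ with $1 \leq k \leq n-r$ is excluded by one of $f(n,y_1),\ldots,f(n,y_m)$, then $\delta(n) \leq m+1$. In particular, $\delta(n) \leq m+1$ if these $m$ primes exclude every $k$ with $1 \leq k \leq n^{2/3}$.
\end{lemma}

\begin{proof}
Let $H \leq A_n$ contain a conjugate of $g_r$ and a conjugate of each $g_{f(n,y_i)}$. The prime $r$ excludes all $k$ with $n-r<k \leq n/2$, so $H$ is transitive. If $n=ab$ with $a,b>1$ then $r$ does not divide $|S_a \wr S_b|$, so $H$ is primitive. Since $H$ contains an $r$-cycle, Jordan's Theorem (see \cite[Theorem 3.3E]{DM}) gives $H=A_n$. The last claim follows because $[n-n^{2/3},n-3]$ contains a prime when $n$ is large, by \cite{In}.
\end{proof}

Next we record how much larger $f(n,k)$ must be than $k$. Part (1) of the next lemma is classical (see \cite{Er}), and part (2) is essentially due to Jutila. We derive (2) from the following estimate in \cite{Ju}. There are absolute constants $c_1,C_1>0$ such that, for $2 \leq P \leq x$,
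\begin{equation} \label{eq.jutila}
\Big|\sum_{p \leq P}e(x/p)\Big| \ll \left(P^{1-c_1(\log P/\log x)^2}+P^{3/2}x^{-1/2}\right)(\log x)^{C_1}.
\end{equation}
We may assume that $c_1 \leq 1/10$.

\begin{lemma} \label{lem.growth}
There are absolute constants $c_2,B>0$ with the following properties.
\begin{enumerate}
\item If $k$ is an integer with $1 \leq k \leq \sqrt{n}$, then $f(n,k)>k$ and $f(n,k) \gg k\log k$.
\item If $\lambda=\log k$ satisfies $B\ell^{2/3}(\log \ell)^{1/3} \leq \lambda \leq 2\ell/3$, then
$$
\log f(n,k) \geq \lambda+c_2\lambda^3/\ell^2.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (1) is Sylvester's theorem. For the second, note that each prime power dividing ${n \choose k}$ is at most $n$, while each prime dividing it is at most $f(n,k)$. Thus
$$
n^{\pi(f(n,k))} \geq {n \choose k} \geq (n/k)^k \geq n^{k/2}.
$$
So $\pi(f(n,k)) \geq k/2$, and Chebyshev's bound on $\pi$ gives the claim.

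For (2), set $c_2=c_1/20$, $R=\exp(c_2\lambda^3/\ell^2)$, and $P=kR$. Then $R \leq k^{1/200}$, so $2P \leq n^{3/4}$ and $R^5 \leq n^{1/8}$. We choose $B$ large enough that $R \geq \ell^{C_1+2}$. For an integer $h$ with $1 \leq h \leq R^2$, apply (\ref{eq.jutila}) at $P$ and at $2P$, with $x=hn \leq n^2$. This gives
$$
\Big|\sum_{P<p \leq 2P}e(hn/p)\Big| \ll P\left(R^{-5}+n^{-1/8}\right)\ell^{C_1} \ll PR^{-5}\ell^{C_1}.
$$
There are $\gg P/\ell$ primes in $(P,2P]$. By the Erd\H{o}s--Tur\'an inequality (see \cite[Chapter 1]{Mo2}), the fractional parts $\{n/p\}$ for these primes have discrepancy
$$
\ll R^{-2}+R^{-5}\ell^{C_1+2} \ll R^{-2}.
$$
As $R$ is large, one of these primes satisfies $\{n/p\}<1/(2R)$. Then $(n \bmod p)<p/(2R) \leq k$, and so $f(n,k) \geq p>kR$.
\end{proof}

\begin{cor} \label{cor.chain}
\begin{enumerate}
\item Some set of $O((\ell/\log \ell)^{2/3})$ primes of the form $f(n,y)$ excludes every integer in $[1,n^{2/3}]$.
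\item Given $\eta>0$, some set of $O_\eta(1)$ primes of this form excludes every integer in $[n^\eta,n^{2/3}]$.
\end{enumerate}
\end{cor}

\begin{proof}
Starting from a number $k_0$, define $k_{i+1}=f(n,k_i)$ for as long as $k_i \leq n^{2/3}$, and write $\lambda_i=\log k_i$. By Lemma \ref{lem.growth} this sequence is strictly increasing for the starting values used below. By (\ref{eq.exclude}), the primes $k_1,k_2,\ldots$ exclude every integer in $[k_0,n^{2/3}]$. It remains to bound the length of the sequence.

For (2) we take $k_0=n^\eta$. Each step then increases $\lambda_i$ by at least $c_2\eta^3\ell$.

For (1) we take $k_0=1$ and put $\lambda^\ast=B\ell^{2/3}(\log \ell)^{1/3}$. In the range $\lambda_i \leq \sqrt{\ell}$, we have $k_{i+1} \geq 2k_i$ once $k_i$ exceeds an absolute constant. So this range contains $O(\sqrt{\ell})$ terms. In the range $\sqrt{\ell}<\lambda_i \leq \lambda^\ast$ we have $\lambda_{i+1}-\lambda_i \geq \frac{1}{3}\log \ell$, so it contains $O(\lambda^\ast/\log \ell)$ terms. If $\mu \geq \lambda^\ast$, then $O(1+\ell^2/\mu^2)$ terms satisfy $\mu<\lambda_i \leq 2\mu$. Summing over $\mu=2^j\lambda^\ast \leq \ell$, we see that the total number of terms is
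$$
\ll \sqrt{\ell}+\frac{\lambda^\ast}{\log \ell}+\log \ell+\frac{\ell^2}{(\lambda^\ast)^2} \ll \left(\frac{\ell}{\log \ell}\right)^{2/3}. \qedhere
$$
\end{proof}

For most $n$ the chain grows far more quickly. Its first step is controlled by Rankin's bound. If $1/2 \leq \sigma<1$ and $2 \leq z \leq X$, then the number of $n \leq X$ having no prime factor greater than $z$ is at most
\begin{equation} \label{eq.rankin}
X^\sigma\prod_{p \leq z}(1-p^{-\sigma})^{-1} \leq X^\sigma\exp\left(O(z^{1-\sigma}\log L)\right).
\end{equation}

The later steps are controlled by the next lemma. As in Chebyshev's method, we observe that if $f(n,y)$ is small then the small primes divide the integers $n-s$ much more often than they do on average. We bound a high moment of the excess, using the familiar device of raising a sum to a power before applying the large sieve. The form of the large sieve that we need (see \cite{Mo1}) says that if $\alpha$ runs over distinct rationals in $[0,1)$ with denominators at most $Q$, then
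\begin{equation} \label{eq.sieve}
\sum_{1 \leq n \leq X}\Big|\sum_\alpha c_\alpha e(\alpha n)\Big|^2 \leq (X+Q^2)\sum_\alpha|c_\alpha|^2.
\end{equation}

\begin{lemma} \label{lem.runs}
Assume $L \leq y \leq z \leq X^{1/20}$, and set $j=\lfloor L/(2\log z) \rfloor$. The number of $n$ with $y \leq n \leq X$ and $f(n,y) \leq z$ is
$$
O\left(X^{1/2}+X(50/y)^j\right).
$$
\end{lemma}

\begin{proof}
Replacing $y$ by $\lceil y \rceil$, we may assume that $y$ is an integer with $L \leq y \leq 2X^{1/20}$. The number of $m \leq X$ with $\rad(m) \leq X^{1/4}$ is at most
$$
\sum_{m \geq 1}\left(\frac{X}{m}\right)^{1/8}\left(\frac{X^{1/4}}{\rad(m)}\right)^{9/8}=X^{13/32}\prod_p\left(1+\frac{p^{-9/8}}{p^{1/8}-1}\right) \ll X^{13/32}.
$$
Since $13/32+1/20<1/2$, we may discard every $n$ for which some $n-s$ with $0 \leq s<y$ is such an $m$.

Let $N_p(n)$ be the number of $s$ with $0 \leq s<y$ and $p \mid n-s$. Define
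$$
F_p(n)=\left(N_p(n)-\frac{y}{p}\right)\log p, \qquad F(n)=\sum_{p \leq z}F_p(n).
$$
If $n$ has not been discarded and $f(n,y) \leq z$, then
$$
\sum_{p \leq z}N_p(n)\log p=\sum_{0 \leq s<y}\log\rad(n-s) \geq \frac{yL}{4}.
$$
By Mertens' theorem, $\sum_{p \leq z}(\log p)/p \leq 2\log z \leq L/10$. Therefore, every such $n$ satisfies
\begin{equation} \label{eq.large}
F(n) \geq yL/8.
\end{equation}

Write $\ee$ for the average over all residues modulo $\prod_{p \leq z}p$. With respect to this average the $F_p$ are independent, by the Chinese Remainder Theorem. The function $N_p$ takes only the values $\lfloor y/p \rfloor$ and $\lceil y/p \rceil$, and has mean $y/p$. Hence $\ee F_p=0$, $|F_p| \leq \log z$, and
$$
\sum_{p \leq z}\ee F_p^2 \leq \sum_{p \leq z}\frac{y}{p}(\log p)^2 \leq 2y(\log z)^2.
$$
Set $\theta=\sqrt{j/y}/\log z$. As $j \leq L \leq y$, we have $|\theta F_p| \leq 1$. Using $e^x \leq 1+x+x^2$ for $|x| \leq 1$, we get
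$$
\ee\, e^{\pm\theta F} \leq \prod_{p \leq z}\left(1+\theta^2\ee F_p^2\right) \leq e^{2j}.
$$
Since $x^{2j} \leq (2j)!\cosh x$ for all real $x$, it follows that
$$
\ee F^{2j} \leq (2j)!\,\theta^{-2j}e^{2j} \leq \left(4e^2jy(\log z)^2\right)^j.
$$

Each $F_p(n)$ is a linear combination of the functions $e(an/p)$. So we can write $F(n)^j=\sum_\alpha c_\alpha e(\alpha n)$, where each $\alpha$ has denominator at most $z^j \leq X^{1/2}$. By Parseval's identity, $\sum_\alpha|c_\alpha|^2=\ee F^{2j}$. Now (\ref{eq.sieve}) shows that the number of $n \leq X$ satisfying (\ref{eq.large}) is at most
$$
2X\left(\frac{8}{yL}\right)^{2j}\ee F^{2j} \leq 2X\left(\frac{256e^2j(\log z)^2}{yL^2}\right)^j \leq 2X\left(\frac{50}{y}\right)^j.
$$
In the last step we used $j\log z \leq L/2$ and $\log z \leq L/20$.
\end{proof}

To get the exact number of elements in Theorem \ref{thm.main}(2), we must end the chain with a single prime. Here we need two known results. The first is a consequence of the work of Liebeck and Saxl \cite{LS}, recorded in \cite[Theorem 2.4 and Remark 2.5]{GSW1}. Call $n$ {\it special} if it is a prime power or has the form $1+m+\cdots+m^i$ with $m,i \geq 2$.
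\begin{itemize}
\item[(A)] If $n>24$ is not special, $r>\sqrt{2n}$ is prime, and $(n \bmod r) \geq 3$, then no primitive proper subgroup of $A_n$ contains a conjugate of $g_r$.
\end{itemize}
The second is contained in \cite[Theorem 1.3]{Te}.
\begin{itemize}
\item[(B)] There are absolute constants $c_3,C_3>0$ such that if $L^{C_3} \leq h \leq X^{1/10}$, then for all but $O(Xh^{-c_3})$ positive integers $x \leq X$, the interval $[x,x+h]$ contains at least $c_3h/L$ products $tr$ of two primes with $h^{1/2} \leq t \leq h$.
\end{itemize}
The next lemma adapts \cite[Proposition 3.1]{Te} to a prime $q$ that need not divide $n$.

\begin{lemma} \label{lem.last}
Assume $n$ is not special, and let $h$ be a large integer with $h \leq n^{1/10}$. Let $q$ be a prime with $h^4<q \leq n$ such that $s'=(n \bmod q)$ is at most $h$. Assume that $n=tr+s$, where $t$ and $r$ are primes, $t \leq h$, $3 \leq s \leq h+3$, and $t \nmid n(n-s')$. If $H \leq A_n$ contains conjugates of $g_q$ and $g_r$ and stabilizes no nonempty set of size at most $h+3$, then $H=A_n$.
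\end{lemma}

\begin{proof}
We have $r \geq n/(2h)>\sqrt{2n}>s$. So $g_r$ has $t$ cycles of length $r$ and $s$ fixed points. By (A), it is enough to show that $H$ is primitive.

Suppose that $H$ stabilizes a set of size $k$ with $0<k \leq n/2$. Considering $g_r$, we see that $k=ar+b$ with $0 \leq a<t$ and $0 \leq b \leq s$. Moreover $a>0$, since $k>h+3$. Considering $g_q$, we see that $k \equiv b' \pmod q$ for some $b'$ with $0 \leq b' \leq s'$. Then
$$
tb' \equiv tk=a(n-s)+tb \equiv a(s'-s)+tb \pmod q.
$$
So $q$ divides $a(s'-s)+t(b-b')$. This integer has absolute value at most $2h(h+3)<q$, and is therefore zero. As $t$ is prime and $0<a<t$, it follows that $t$ divides $s-s'$. But then $t$ divides $n-s'=tr+s-s'$, a contradiction. Thus $H$ is transitive.

Suppose now that $H$ preserves a partition into $v$ blocks of size $w$, with $v,w>1$. We may assume that $g_r \in H$. If $w<r$, then each block is either moved or fixed pointwise by $g_r$. The moved blocks are permuted in cycles of length $r$, so $w$ divides both $s$ and $t$. If $w \geq r$, then $v<r$ and $g_r$ stabilizes every block. Since $s<r$, each block contains exactly $w \bmod r$ fixed points and $\lfloor w/r \rfloor$ cycles of length $r$. So $v$ divides both $s$ and $t$. Neither case is possible, because $\gcd(t,s)=\gcd(t,n)=1$.
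\end{proof}

We now assemble the proof of Theorem \ref{thm.main}. Part (1) is immediate from Lemma \ref{lem.cover} and Corollary \ref{cor.chain}(1). In proving (2) and (3), we may ignore all $n \leq X^{1/2}$.

We turn to (3), where we may assume that $\eps<1/20$. Put $y_0=1$ and $y_1=L^2$, and set $y_{i+1}=y_i^{1+\eps}$ for $i \geq 1$. Let $m$ be the largest index with $y_m \leq X^\eps$. Then $m \ll_\eps \log L$ and $y_m>X^{\eps/2}$. By (\ref{eq.rankin}) with $\sigma=1/2+\eps$, at most $X^{1/2+2\eps}$ integers $n \leq X$ satisfy $f(n,y_0) \leq y_1$. For $1 \leq i<m$, we apply Lemma \ref{lem.runs} with $y=y_i$ and $z=y_{i+1}$. Here
$$
j\log(y/50) \geq \left(\frac{L}{2(1+\eps)\log y}-1\right)(1-\eps)\log y \geq \left(\frac{1}{2}-2\eps\right)L.
$$
Hence all but at most $X^{1/2+3\eps}$ integers $n \leq X$ satisfy $f(n,y_i)>y_{i+1}$ for all $i$ with $0 \leq i<m$. For such $n$, these $m$ primes exclude every integer in $[1,n^{\eps/2}]$, by (\ref{eq.exclude}). Corollary \ref{cor.chain}(2) and Lemma \ref{lem.cover} give $\delta(n) \leq m+O_\eps(1)$. Replacing $\eps$ by $\eps/3$, we obtain (3).

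It remains to prove (2). Set
$$
\omega=\left(\frac{L}{\log L}\right)^{1/d}, \qquad M=\frac{L}{\omega}=L^{1-1/d}(\log L)^{1/d}.
$$
We must show that $E_d(X) \ll Xe^{-cM}$. Note that $\sqrt{L} \leq M \leq L$, and that $M \geq e^{-5}L$ when $d=\lfloor \frac{1}{4}\log L \rfloor$. Since $E_d(X)$ does not increase with $d$, we may assume that $d \leq \frac{1}{4}\log L$. Then $\omega \geq 20$.

Put $y_0=1$, and set $y_i=L^{\omega^i}$ for $1 \leq i \leq d-1$. So $y_{d-1}=e^M \leq X^{1/20}$. By (\ref{eq.rankin}) with $\sigma=1-1/(4\omega)$, the number of $n \leq X$ with $f(n,y_0) \leq y_1$ is at most
$$
X\exp\left(-M/4+O(L^{1/4}\log L)\right) \ll Xe^{-M/5}.
$$
For $1 \leq i \leq d-2$, we apply Lemma \ref{lem.runs} with $y=y_i$ and $z=y_{i+1}=y^\omega$. Now $j \geq L/(4\log z)$ and $\log(y/50) \geq \frac{1}{2}\log y$, so $(50/y)^j \leq e^{-M/8}$. Therefore, all but $O(Xe^{-M/10})$ integers $n \leq X$ satisfy
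\begin{equation} \label{eq.good}
r_i:=f(n,y_{i-1})>y_i \quad \text{for } 1 \leq i \leq d-1.
\end{equation}

Let $h=\lfloor e^{M/4} \rfloor$. Then $L^{C_3} \leq h \leq X^{1/80}$. We discard those $n$ for which (\ref{eq.good}) fails, and those for which $x=n-h-3$ is an exception in (B). We also discard the special $n$ that are not prime, of which there are $O(X^{1/2})$. If $n$ is prime then $f(n,1)=n$, and Lemma \ref{lem.cover} gives $\delta(n) \leq 2$. In all, we have discarded $O(Xe^{-cM})$ integers for some absolute $c>0$, and we may assume that $n$ is not special.

Take $q=r_{d-1}$ and $s'=(n \bmod q)$. Then $q>h^4$ and $s'<y_{d-2} \leq h$. By (B), the interval $[n-h-3,n-3]$ contains at least $c_3h/L$ products $tr$ of two primes with $h^{1/2} \leq t \leq h$. The integer $n(n-s')$ has $O(L)$ prime divisors, and each $t \geq h^{1/2}$ has $O(h^{1/2})$ multiples in the interval. As $Lh^{1/2}=o(h/L)$, we can choose $tr$ so that $t \nmid n(n-s')$.

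By (\ref{eq.exclude}) and (\ref{eq.good}), the primes $r_1,\ldots,r_{d-1}$ exclude every integer in $[1,y_{d-1}]$, and in particular every integer in $[1,h+3]$. Lemma \ref{lem.last} now shows that $g_{r_1},\ldots,g_{r_{d-1}},g_r$ generate $A_n$ invariably. So $\delta(n) \leq d$, and (2) is proved.

\section{Proof of Theorem \ref{thm.bounded}}

We begin with (1). The $abc$ conjecture, applied to $(m-1)+1=m$, gives $\rad(m)\rad(m-1) \geq m^{3/4}$ for all large $m$. Let $k$ be an integer with $2 \leq k \leq \ell^3$, and write $f=f(n,k)$. Grouping consecutive integers into $\lfloor k/2 \rfloor \geq k/3$ pairs, we find that
$$
\frac{k\ell}{5} \leq \sum_{0 \leq s<k}\log\rad(n-s) \leq \sum_{p \leq f}\left(\frac{k}{p}+1\right)\log p \ll k\log f+f.
$$
If $f \leq k\ell$ then $k\log f \ll k\log \ell$. So in every case $f>c_4k\ell$, for some absolute $c_4>0$. By (\ref{eq.exclude}), the four primes
$$
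f(n,1), \quad f(n,2), \quad f(n,2c_4\ell), \quad f(n,2c_4^2\ell^2)
$$
exclude every integer in $[1,2c_4^3\ell^3]$. Cram\'er's conjecture provides a prime $r \leq n-3$ with $n-r \ll \ell^2$. Lemma \ref{lem.cover} now gives $\delta(n) \leq 5$.

For (2), let $x_1,\ldots,x_d$ generate $A_n$ invariably, where $x_j$ has prime order $r_j$ and has $s_j$ fixed points. Thus $r_j$ divides $n-s_j$. Put $k_0=1$, and define $k_{i+1}=f(n,k_i)^d$ for as long as $k_i<n$. This sequence is nondecreasing, since $f(n,y)$ is nondecreasing in $y$. We claim that $k_i \geq n$ for some $i \leq d+1$.

Suppose not. The $d+1$ intervals $[k_i,k_{i+1})$ with $0 \leq i \leq d$ are disjoint, so one of them contains no $s_j$. Fix such an $i$, and let $Q$ be the product of the distinct primes $r_j$ for which $s_j<k_i$. Each of these primes is at most $f(n,k_i)$, so $1 \leq Q \leq k_{i+1}<n$. If $s_j \geq k_{i+1}$, then $x_j$ fixes $Q$ points. If $s_j<k_i$, then $r_j$ divides $Q$, and $x_j$ stabilizes a $Q$-set. (Take $Q/r_j$ of its $r_j$-cycles if it has that many, and otherwise take all of them together with some fixed points.) As $A_n$ is transitive on $Q$-sets, suitable conjugates of $x_1,\ldots,x_d$ stabilize a common $Q$-set. This contradiction proves the claim.

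Finally, let $U$ be the maximum of $\log f(n,k)/\log k$ over all integers $k$ with $2 \leq k \leq n$. Then $U \geq 1$. Since $f(n,1) \leq f(n,2)$, we have $\log k_1 \leq dU$, while $\log k_{i+1} \leq dU\log k_i$ for $i \geq 1$. The claim now gives $\log n \leq (dU)^{d+1}$. Therefore $U \geq (\log n)^{1/(d+1)}/d$, as required.

\begin{thebibliography}{99}

\bibitem{Ca} S. Casacuberta, On the divisibility of binomial coefficients, {\it Ars Math. Contemp.} {\bf 19} (2020), 297-309.

\bibitem{DM} J. D. Dixon and B. Mortimer, {\it Permutation Groups}, Graduate Texts in Mathematics {\bf 163}, Springer, New York, 1996.

\bibitem{DGHP} S. Dolfi, R. M. Guralnick, M. Herzog, and C. E. Praeger, A new solvability criterion for finite groups, {\it J. Lond. Math. Soc.} (2) {\bf 85} (2012), 269-281.

\bibitem{Er} P. Erd\H{o}s, A theorem of Sylvester and Schur, {\it J. London Math. Soc.} {\bf 9} (1934), 282-288.

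\bibitem{GM} R. M. Guralnick and G. Malle, Simple groups admit Beauville structures, {\it J. Lond. Math. Soc.} (2) {\bf 85} (2012), 694-721.

\bibitem{GSW1} R. M. Guralnick, J. Shareshian, and R. Woodroofe, On invariable generation of alternating groups by elements of prime and prime power order, {\it Math. Comp.} {\bf 92} (2023); arXiv:2201.12371.

\bibitem{GSW2} R. M. Guralnick, J. Shareshian, and R. Woodroofe, Infinitely many finite simple groups of Lie type are not generated invariably by two elements of prime order, arXiv:2609.31861.

\bibitem{In} A. E. Ingham, On the difference between consecutive primes, {\it Quart. J. Math. Oxford} {\bf 8} (1937), 255-266.

\bibitem{Ju} M. Jutila, On numbers with a large prime factor. II, {\it J. Indian Math. Soc. (N.S.)} {\bf 38} (1974), 125-130.

\bibitem{KLS} W. M. Kantor, A. Lubotzky, and A. Shalev, Invariable generation and the Chebotarev invariant of a finite group, {\it J. Algebra} {\bf 348} (2011), 302-314.

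\bibitem{LS} M. W. Liebeck and J. Saxl, Primitive permutation groups containing an element of large prime order, {\it J. London Math. Soc.} (2) {\bf 31} (1985), 237-249.

\bibitem{Mo1} H. L. Montgomery, The analytic principle of the large sieve, {\it Bull. Amer. Math. Soc.} {\bf 84} (1978), 547-567.

\bibitem{Mo2} H. L. Montgomery, {\it Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conference Series in Mathematics {\bf 84}, American Mathematical Society, Providence, 1994.

\bibitem{SW} J. Shareshian and R. Woodroofe, Divisibility of binomial coefficients and generation of alternating groups, {\it Pacific J. Math.} {\bf 292} (2018), 223-238.

\bibitem{Te} J. Ter\"av\"ainen, Almost all alternating groups are invariably generated by two elements of prime order, arXiv:2203.05427.

\end{thebibliography}
\end{document}
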